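\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Hyperbolic Spectra: A Density Theorem for\\ Interpolation in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two questions about bandlimited interpolation in $\R^d$: whether a bound on the density of the nodes can guarantee stable interpolation, and how much spectrum such a guarantee costs. On the line, the Beurling--Kahane theorem answers both. We extend it to every dimension. Every $\delta$-separated set of upper Beurling density less than $\rho$ is interpolating for one fixed spectrum, the part of the cube $(0,C_d/\delta)^d$ on which $\xi_1\cdots\xi_d<\rho$. The measure of this spectrum exceeds Landau's necessary bound only by a factor of order $\log^{d-1}(1/(\rho\delta^d))$. Among spectra that are monotone in the coordinates this is optimal, including the leading constant. We also show that for $d\ge2$ some loss is unavoidable for spectra of any shape: there are sets that need almost $d$ times Landau's measure. The main tool is a sharp lower bound on the density of a discrete measure in terms of its spectrum near one exposed frequency. As an application, a hyperbolic spectral gap allows stable correction of every erasure pattern of small density in $\Z^d$.
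\end{abstract}

\section{Introduction}

Arbitrary square-summable data on a separated set of real nodes can be interpolated by a bandlimited function as soon as the length of the band exceeds the density of the nodes. Nothing else about the nodes matters, and no shorter band will do. In several variables, Landau showed that the measure of the spectrum must still be at least the density. Sufficiency, however, breaks down. The line $\Z\times\{0\}$ has density zero in the plane, yet it is not interpolating for a small disc. The known sufficient conditions for general sets therefore use the distances between nodes and ignore their density. This leaves two questions: (1) is there a spectrum of small measure that is interpolating for \emph{every} separated set of small density; (2) can its measure be brought down to Landau's bound, as on the line?

\subsection{Related Work}

The one-dimensional theory goes back to Ingham \cite{Ing}, who assumed a gap between consecutive nodes. Beurling \cite{Beu} and Kahane \cite{Kah57} replaced the gap by the upper uniform density. Landau \cite{Lan} extended the necessary half of their result to arbitrary bounded spectra in any dimension.

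Sufficient conditions in $\R^d$ were found by Kahane \cite{Kah62}, by Baiocchi, Komornik and Loreti \cite{BKL}, and by Olevskii and Ulanovskii \cite{OU12}. They are of Ingham's type. For the class of all $\delta$-separated sets of density less than $\rho$, they give a spectrum of measure of order $\delta^{-d}$, however small $\rho$ is. The obstacle to a density theorem is discussed in \cite[Sec.~1.4]{OU12}: zeros of entire functions of several variables are not discrete. Moreover, every bounded spectrum fails for some lattice of arbitrarily small density \cite[Cor.~3.1]{OU12}. Any positive answer to question (1) with a bounded spectrum must therefore involve $\delta$.

Much more is known when the nodes may be chosen. There are universal node sets whose density is near Landau's bound \cite{OU08,MM}, and Bownik and van Velthoven \cite{BvV} construct Riesz sequences near the critical density for any spectrum of finite measure. In our problem the nodes are arbitrary and only the spectrum may be chosen.

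Interpolation is dual to the absence of discrete measures with a spectral gap. Lev and Olevskii \cite{LO} point out that in several variables a gap does not force the support to have positive density. They show that an isolated atom in the spectrum does. Our main tool is a statement of this kind for an exposed point of the spectrum, which need not be isolated or carry any mass.

Hyperbolic index sets are familiar in the corresponding problem for finitely many points. They define the hyperbolic codes of Saints and Heegard \cite{SH}, whose distance follows from the triangular-matrix argument of Feng and Rao \cite{FR}. Sauer \cite{Sau} showed that the hyperbolic cross is the minimal monomial set for degree-reducing interpolation at any $N$ points. Diederichs, Kolountzakis and Papageorgiou \cite{DKP} showed that $O(N\log^{d-1}N)$ Fourier coefficients determine $N$ point masses on the torus. The shape of our spectrum and the idea of triangularity come from this line of work. Those results are algebraic, and do not cover infinite sets, densities or stability.

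\subsection{Contribution}

For $\rho,L>0$ define the \emph{hyperbolic spectrum}
\begin{equation}
H(\rho,L):=\{\xi\in(0,L)^d:\ \xi_1\xi_2\cdots\xi_d<\rho\}.
\end{equation}
Our results are as follows.
\begin{itemize}
\item \textbf{Density at an exposed frequency.} Suppose that the spectrum of a discrete measure contains $0$, and that within $K-K$ the rest of it lies strictly on one side of a hyperplane through $0$. Then the support has upper density at least $|K|$ (Theorem~\ref{thm:exposed}).
\item \textbf{Hyperbolic spectra.} Every $\delta$-separated set of upper density less than $\rho$ is interpolating for $H(\rho,C_d/\delta)$ (Theorem~\ref{thm:main}). This answers question (1). It lowers the measure needed from order $\delta^{-d}$ to order $\rho\log^{d-1}(1/(\rho\delta^d))$.
\item \textbf{Lower bounds.} A monotone spectrum that works for all these sets must essentially contain $H(\rho,1/\delta)$ (Theorem~\ref{thm:lower}). For a spectrum of any shape, even one tailored to the nodes, a factor arbitrarily close to $d$ over Landau's bound can be necessary (Theorem~\ref{thm:factor}). This answers question (2) in the negative for every $d\ge2$.
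\end{itemize}
Two limitations should be stated. For spectra of unrestricted shape, we do not close the gap between the factor $d$ and the logarithmic factor. Also, our stability constants come from a compactness argument and are not explicit.

\begin{table}
\caption{Notation}
\label{tab:not}
\centering
\begin{tabular}{ll}
$\hat f(\xi)$ & $\int f(x)e^{-2\pi i x\cdot\xi}\,dx$\\
$\spec f$ & support of the distribution $\hat f$\\
$|\Omega|$, $\#X$ & Lebesgue measure, cardinality\\
$\|\cdot\|$ & norm of $L^2(\R^d)$\\
$D^+(\Lambda)$ & upper Beurling density of $\Lambda$\\
$m(\Lambda)$ & infimal measure of a spectrum for $\Lambda$\\
$\Gamma^*$ & dual of the lattice $\Gamma$\\
$\delta_\lambda$ & unit mass at $\lambda$
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions and the standard facts that we use. Section~\ref{sec:exposed} presents the density bound at an exposed frequency. Section~\ref{sec:hyp} derives the interpolation theorem from it, and Section~\ref{sec:lower} proves the lower bounds. The proof of the density bound and of the auxiliary lemmas is in the appendices. Table~\ref{tab:not} lists the notation.

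\section{Preliminaries: Interpolation and Density}\label{sec:prelim}

\subsection{Definitions}

A set $\Lambda\subset\R^d$ is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta>0$. Its upper Beurling density is
\[
D^+(\Lambda)=\limsup_{R\to\infty}\ \sup_{x\in\R^d}\frac{\#(\Lambda\cap(x+[0,R]^d))}{R^d}.
\]
Let $\Omega\subset\R^d$ have finite measure. We call $\Lambda$ \emph{interpolating for $\Omega$} if there is $A>0$ such that
\begin{equation}\label{eq:riesz}
\int_\Omega\Big|\sum_{\lambda\in\Lambda}c_\lambda e^{-2\pi i\lambda\cdot\xi}\Big|^2d\xi\ \ge\ A\sum_{\lambda\in\Lambda}|c_\lambda|^2
\end{equation}
for all finitely supported $c$. If $\Lambda$ is separated and $\Omega$ is bounded, the reverse inequality holds with another constant. Then \eqref{eq:riesz} says that the exponentials form a Riesz sequence in $L^2(\Omega)$. Equivalently, every sequence in $\ell^2(\Lambda)$ is the restriction of an $L^2$ function whose Fourier transform vanishes off $\Omega$ \cite{OU12}. We set
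\[
m(\Lambda):=\inf\{|\Omega|:\ \Omega\text{ bounded, }\Lambda\text{ interpolating for }\Omega\}.
\]
The classical results are the following.

\begin{theorem}[\cite{Beu,Kah57,Lan}]\label{thm:classical}
Let $\Lambda\subset\R^d$ be separated. Then $m(\Lambda)\ge D^+(\Lambda)$. If $d=1$ and $D^+(\Lambda)<\rho$, then $\Lambda$ is interpolating for $(0,\rho)$, so $m(\Lambda)=D^+(\Lambda)$.
\end{theorem}

A \emph{bounded measure on $\Lambda$} will mean $u=\sum_{\lambda\in\Lambda} c_\lambda\delta_\lambda$ with $\sup_\lambda|c_\lambda|<\infty$.

\subsection{Bandlimited Functions}

Let $g\not\equiv0$ be a bounded function with compact spectrum, and put
\[
h_g(y):=\max_{\xi\in\spec g}(-2\pi\,y\cdot\xi),\qquad y\in\R^d.
\]
We use three standard facts.

(F1) The function $g$ is entire, and $|g(x+iy)|\le\|g\|_\infty e^{h_g(y)}$. This follows from the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems.

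(F2) The exponent is exact. That is, for no $y$ and no $c>0$ do we have $\sup_x|g(x+i\tau y)|\le e^{(h_g(y)-c)\tau}$ for all $\tau>0$. Indeed, choose a test function $\phi$ with $\langle\hat g,\phi\rangle\ne0$, supported where $-2\pi y\cdot\xi\ge h_g(y)-c/2$. The transform of $g(\cdot+i\tau y)$ is $e^{-2\pi\tau y\cdot\xi}\hat g$. Pairing it with $e^{2\pi\tau y\cdot\xi}\phi$ would bound $|\langle\hat g,\phi\rangle|$ by a polynomial in $\tau$ times $e^{-c\tau/2}$.

(F3) If $g\in L^2$ has spectrum in $\{|\xi|\le s\}$ and $\Lambda$ is $\delta$-separated, then the Plancherel--P\'olya inequality gives
\[
\Big(\sum_{\lambda\in\Lambda}|g(\lambda+iy)|^2\Big)^{1/2}\le C(d,\delta,s)\,e^{2\pi s|y|}\|g\|.
\]

\section{Density at an Exposed Frequency}\label{sec:exposed}

\subsection{Main Results}

\begin{theorem}\label{thm:exposed}
Let $u$ be a bounded measure on a separated set $\Lambda\subset\R^d$. Let $K\subset\R^d$ be bounded and open, and let $w$ be a unit vector. Assume that $0\in\spec u$ and that
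\begin{equation}\label{eq:onesided}
w\cdot\xi>0\quad\text{for all nonzero }\xi\in\spec u\cap(K-K).
\end{equation}
Then $D^+(\Lambda)\ge|K|$.
\end{theorem}

The bound is attained by the Dirac comb on $\Z^d$ with $K=(0,1)^d$. Nothing is assumed about the size of $\hat u$ near $0$, where it may vanish to infinite order.

\subsection{Approximate Analysis}

The following finite model explains the statement. It is not part of the proof. Let $u$ have $N$ atoms on the torus, and let $K\subset\Z^d$ be finite. The matrix
\[
\big[\hat u(k-l)\big]_{k,l\in K}
\]
is a sum of $N$ matrices of rank one. Order $K$ by the value of $w\cdot k$. Under \eqref{eq:onesided} the matrix is triangular, with the nonzero entry $\hat u(0)$ on its diagonal. Hence $N\ge\#K$. This is the argument of \cite{FR}.

Two difficulties arise in $\R^d$. The matrix becomes a Volterra-type operator, which has no diagonal to bound from below. Also, its rank is infinite, so we must count dimensions in a large cube and control the atoms outside it.

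\subsection{Proof Sketch}

The complete proof is in Appendix~\ref{app:main}. It has two parts.

\subsubsection{Moving into the complex domain}
We split the relevant part of $u$ as $a+b$, where $a$ carries the frequencies close to $0$. On the slice $\R^d+ity$, with $y$ close to $w$, the function $b$ is exponentially small in $t$. By contrast, $|a|\ge e^{-\varepsilon t}$ on most of a suitably placed cube of side $Mt$, for any fixed $\varepsilon$ and $M$. Thus $a$ plays the role of the diagonal.

\subsubsection{Counting dimensions}
If $D^+(\Lambda)<|K|$, a positive proportion of the functions with spectrum in $K$ that live on this cube vanish at the shifted atoms. One of them has substantial mass where $a$ is large. Testing $u$ against it gives a quantity that is exponentially small by one computation and not exponentially small by another.

\section{Hyperbolic Spectra}\label{sec:hyp}

\subsection{Main Results}

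\begin{theorem}\label{thm:main}
For each $d\ge1$ there is a constant $C_d>\sqrt d$ such that every $\delta$-separated set $\Lambda\subset\R^d$ with $D^+(\Lambda)<\rho$ is interpolating for $H(\rho,C_d/\delta)$.
\end{theorem}

For $d=1$ this is the Beurling--Kahane theorem. The substitution $\xi_i=Le^{-s_i}$ gives, for $\rho\le L^d$,
\begin{equation}\label{eq:vol}
|H(\rho,L)|=\rho\sum_{k=0}^{d-1}\frac{1}{k!}\log^k\frac{L^d}{\rho}.
\end{equation}
A $\delta$-separated set has density at most $(\sqrt d/\delta)^d$. Letting $\rho$ decrease to the density, we obtain the following converse to Landau's theorem.

\begin{corollary}\label{cor:m}
If $\Lambda$ is $\delta$-separated and $D=D^+(\Lambda)>0$, then
\[
D\le m(\Lambda)\le D\sum_{k=0}^{d-1}\frac1{k!}\log^k\frac{C_d^{\,d}}{D\delta^d}.
\]
If $D^+(\Lambda)=0$, then $m(\Lambda)=0$.
\end{corollary}

\subsection{Propagation of a Spectral Gap}

Theorem~\ref{thm:exposed} implies that a gap in the thin set $H(\rho,L)$ spreads to the whole simplex
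\[
T_L:=\{\xi\in(0,\infty)^d:\ \xi_1+\dots+\xi_d<L\}.
\]

\begin{prop}\label{prop:gap}
Let $u$ be a bounded measure on a separated set $\Lambda$ with $D^+(\Lambda)<\rho$. If $\spec u$ is disjoint from $H(\rho,L)$, then it is disjoint from $T_L$.
\end{prop}

\begin{IEEEproof}
Put $S=\spec u\cap(0,\infty)^d$. Suppose that $\xi^0\in S$ has coordinate sum $\ell<L$, and fix $\ell'\in(\ell,L)$. Every point of
\[
S'=\{\xi\in S:\ \xi_1+\dots+\xi_d\le\ell'\}
\]
satisfies $\xi_1\cdots\xi_d\ge\rho$. So $S'$ stays away from the coordinate hyperplanes and is compact.

The concave function $w\mapsto\min_{\xi\in S'}w\cdot\xi$ is differentiable almost everywhere, and at a point of differentiability the minimizer is unique. Choose such a $w$ with $1\le w_i<\ell'/\ell$ for all $i$, and call the minimizer $\xi^*$. For $\xi\in S\setminus S'$ we have $w\cdot\xi>\ell'>w\cdot\xi^0$. Hence $\xi^*$ is the unique minimizer of $w\cdot\xi$ on all of $S$.

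Let $K=\prod_i(0,\xi_i^*)$. Then $\xi^*+(K-K)\subset(0,\infty)^d$. So Theorem~\ref{thm:exposed} applies to $e^{-2\pi i\xi^*\cdot x}u$ and the direction $w/|w|$. It gives $D^+(\Lambda)\ge\xi_1^*\cdots\xi_d^*\ge\rho$, a contradiction.
\end{IEEEproof}

\subsection{From Spectral Gaps to Interpolation}

We need two lemmas of a standard kind. The first is an Ingham-type statement, and the second is a form of Beurling's method of weak limits \cite{Beu}. Both are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:ball}
There is $r_d\ge1$ such that a bounded measure on a $\delta$-separated set is zero if its spectrum misses an open ball of radius $r_d/\delta$.
\end{lemma}

\begin{lemma}\label{lem:limit}
Suppose that the $\delta$-separated set $\Lambda$ is not interpolating for the bounded open set $\Omega$. Then there are a $\delta$-separated set $\Lambda'$ with $D^+(\Lambda')\le D^+(\Lambda)$ and a nonzero measure $u=\sum_{\lambda\in\Lambda'}c_\lambda\delta_\lambda$ such that $|c_\lambda|\le C(1+|\lambda|)^d$ and $\spec u\cap\Omega=\emptyset$.
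\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $C_d=2(d+\sqrt d)r_d$ and $L=C_d/\delta$. Suppose that $\Lambda$ is not interpolating for $H(\rho,L)$, and take $\Lambda'$ and $u$ from Lemma~\ref{lem:limit}.

Fix $\rho'$ with $D^+(\Lambda)<\rho'<\rho$. For small $\theta>0$,
\[
H(\rho',L/2)+[0,\theta]^d\subset H(\rho,L).
\]
Choose a Schwartz function $\varphi$ with spectrum in $[-\theta,0]^d$ that is nonzero at some atom of $u$. Then $\varphi u$ is a nonzero bounded measure on $\Lambda'$. Its spectrum lies in $\spec u+[-\theta,0]^d$, and therefore misses $H(\rho',L/2)$.

By Proposition~\ref{prop:gap}, the spectrum of $\varphi u$ misses $T_{L/2}$. This simplex contains an open ball of radius $L/(2(d+\sqrt d))=r_d/\delta$. Lemma~\ref{lem:ball} now gives $\varphi u=0$, a contradiction.
\end{IEEEproof}

\subsection{Example: Erasures on a Grid}

For subsets of $\Z^d$ the constant $C_d$ disappears. Write $\hat x(\xi)=\sum_n x_ne^{-2\pi in\cdot\xi}$ for $x\in\ell^2(\Z^d)$.

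\begin{corollary}\label{cor:grid}
Let $\Lambda\subset\Z^d$ and $D^+(\Lambda)<\rho$. Then $\Lambda$ is interpolating for $H(\rho,1)$. Consequently there is $B<\infty$ such that
\[
\sum_{n\in\Z^d}|x_n|^2\le B\sum_{n\in\Z^d\setminus\Lambda}|x_n|^2
\]
whenever $\hat x=0$ almost everywhere on $H(\rho,1)$.
\end{corollary}

\begin{IEEEproof}
Let $L=\lceil C_d\rceil$. Reduction modulo $\Z^d$ does not increase positive coordinates. It therefore maps $H(\rho,L)$, apart from a null set, into $H(\rho,1)$, and it is at most $L^d$-to-one. The sum in \eqref{eq:riesz} is $\Z^d$-periodic, so the first claim follows from Theorem~\ref{thm:main}.

For the second, split $x=x'+x''$ into its parts on $\Lambda$ and off $\Lambda$. Then $\hat x'=-\hat x''$ on $H(\rho,1)$. Inequality \eqref{eq:riesz} and Parseval's identity give $A\|x'\|_{\ell^2}^2\le\|x''\|_{\ell^2}^2$.
\end{IEEEproof}

For example, take $d=2$ and $\rho=0.01$. Reserving a fraction $0.01(1+\log100)\approx0.056$ of the spectrum allows stable correction of every erasure pattern of upper density below one percent. The pattern may contain whole rows, columns and curves. A square gap of the same area does not allow stable correction of even one erased row.

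\section{Lower Bounds}\label{sec:lower}

\subsection{Main Results}

Call $\Omega\subset(0,\infty)^d$ a \emph{lower set} if it contains $\prod_i(0,\xi_i]$ whenever it contains $\xi$. Hyperbolic spectra are lower sets, and the next theorem shows that they are the best ones.

\begin{theorem}\label{thm:lower}
Let $0<\rho\le\delta^{-d}$. There is a $\delta$-separated set $\Lambda\subset\R^d$ with $D^+(\Lambda)=\rho$ such that every lower set for which $\Lambda$ is interpolating contains $H(\rho,1/\delta)$.
\end{theorem}

Together with Theorem~\ref{thm:main} and \eqref{eq:vol}, this determines the infimal measure of a lower set for this $\Lambda$. It is
\[
(1+o(1))\,\frac{\rho}{(d-1)!}\log^{d-1}\frac1{\rho\delta^d}\qquad\text{as }\rho\delta^d\to0.
\]
Without any restriction on the shape we have the following.

\begin{theorem}\label{thm:factor}
Let $d\ge2$ and let $p$ be prime. There is a set $\Lambda\subset\Z^d$ with $D^+(\Lambda)=p^{1-d}$ such that every measurable $\Omega$, bounded or not, for which $\Lambda$ is interpolating satisfies
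\[
|\Omega|\ge\Big(d-\frac{d-1}{p}\Big)D^+(\Lambda).
\]
\end{theorem}

\subsection{Sets Built from Lattices}

Both examples contain large pieces of many lattices. A lattice $\Gamma$ can be interpolating for $\Omega$ only if the aliases $\Omega+\Gamma^*$ cover $\R^d$ up to a null set \cite[Prop.~3.3]{OU12}. The following lemma, proved in Appendix~\ref{app:aux}, imposes many such conditions at once.

\begin{lemma}\label{lem:patch}
Let $\{\Gamma_j\}$ be a countable family of $\delta$-separated lattices whose densities have supremum $\rho$. Assume there is $C$ such that
\begin{equation}\label{eq:count}
\#(\Gamma_j\cap P)\le\rho|P|+CR^{d-1}
\end{equation}
for all $j$, all $R\ge1$ and all axis-parallel boxes $P$ with sides at most $R$. Then there is a $\delta$-separated set $\Lambda$ with $D^+(\Lambda)=\rho$ and the following property: if $\Lambda$ is interpolating for $\Omega$, then $\Omega+\Gamma_j^*$ has full measure for every $j$. If all $\Gamma_j\subset\Z^d$, then $\Lambda\subset\Z^d$.
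\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
For each rational point $a\in H(\rho,1/\delta)$ let $\Gamma_a=\prod_i a_i^{-1}\Z$. This lattice is $\delta$-separated and has density $a_1\cdots a_d$. A box with sides $\ell_i$ contains at most $\prod_i(a_i\ell_i+1)$ of its points, so \eqref{eq:count} holds. Take $\Lambda$ from Lemma~\ref{lem:patch}.

Suppose that $\Lambda$ is interpolating for a lower set $\Omega$, and that $b\in H(\rho,1/\delta)\setminus\Omega$. Choose a rational $a\in H(\rho,1/\delta)$ with $a_i>b_i$ for all $i$. Let $\xi\in\prod_i[b_i,a_i]$. For every point of $\xi+\Gamma_a^*=\xi+\prod_ia_i\Z$, the $i$th coordinate is either at most $0$ or at least $b_i$. No such point lies in $\Omega$. Thus $\Omega+\Gamma_a^*$ misses a box of positive measure, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:factor}]
We use the theorem of Jamison \cite{Jam} and Brouwer and Schrijver \cite{BS}: a subset of $\mathbb F_p^d$ that meets every affine hyperplane has at least $d(p-1)+1$ points.

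For $v\in\Z^d\setminus p\Z^d$ let $\Gamma_v=p\Z^d+\Z v$. This is a union of $p$ cosets of $p\Z^d$. So it has density $p^{1-d}$ and satisfies \eqref{eq:count}. Its dual is
\[
\Gamma_v^*=\{k/p:\ k\in\Z^d,\ k\cdot v\equiv0\pmod p\}.
\]
Take $\Lambda$ from Lemma~\ref{lem:patch}, and suppose that it is interpolating for $\Omega$. For $\xi\in[0,1/p)^d$ put
\[
X(\xi)=\{k\in\mathbb F_p^d:\ (\xi+k/p+\Z^d)\cap\Omega\ne\emptyset\}.
\]
For almost every $\xi$, the set $\Omega$ meets $\xi+k_0/p+\Gamma_v^*$ for all $k_0\in\Z^d$ and all $v$. This says that $X(\xi)$ meets every affine hyperplane of $\mathbb F_p^d$. Therefore
\[
|\Omega|\ge\int_{[0,1/p)^d}\#X(\xi)\,d\xi\ge\frac{d(p-1)+1}{p^d},
\]
which is the stated bound.
\end{IEEEproof}

\section{Conclusions and Future Work}

Density does guarantee interpolation in several variables, provided that the spectrum is hyperbolic. The spectrum depends only on the density and the separation of the nodes. It is within a logarithmic factor of Landau's bound, and it is asymptotically optimal among lower sets. The identity $m(\Lambda)=D^+(\Lambda)$ holds for all separated sets only in dimension one.

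It remains open whether $m(\Lambda)/D^+(\Lambda)$ is bounded in a fixed dimension $d\ge2$. Theorem~\ref{thm:factor} shows that any such bound is at least $d$. It would also be useful to have explicit stability constants, in terms of the scale at which the local density of $\Lambda$ falls below $\rho$.

\appendices

\section{Proof of Theorem~\ref{thm:exposed}}\label{app:main}

We first show that a function with an exposed frequency at $0$ stays large on most of a complex cube. We then construct a window, and finally count dimensions.

\subsection{Growth in the Complex Domain}

The first lemma is a weak form of the known behavior of Fourier--Laplace transforms on complex lines with a real direction \cite{HS}. We include a proof.

\begin{lemma}\label{lem:ray}
Let $a\not\equiv0$ have compact spectrum and $\|a\|_\infty\le1$. For all $y\in\R^d$, $s\in\R$ and $r>0$,
\[
\liminf_{t\to\infty}\ \max_{z\in\C^d,\ |z-(s+i)y|\le r}\ \frac1t\log|a(tz)|\ \ge\ h_a(y).
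\]
\end{lemma}

\begin{IEEEproof}
Write $h=h_a(y)$ and $\zeta_0=s+i$. If the claim fails, there are $\beta>0$ and $t_k\to\infty$ such that $\log|a(t_kz)|\le t_k(h-2\beta)$ on the ball in the statement. Choose $r'\in(0,1)$ with $r'|y|<r$ and $r'|h|\le\beta$. Let $\Delta$ be the closed disc with center $\zeta_0$ and radius $r'$.

Fix $x\in\R^d$ and set $F(\zeta)=a(x+\zeta y)e^{ih\zeta}$. By (F1), $|F|\le1$ in the upper half-plane. For large $k$ and $\zeta\in t_k\Delta$, the point $(x+\zeta y)/t_k$ lies in the ball. Hence
\[
\log|F(\zeta)|\le t_k(h-2\beta)-h\operatorname{Im}\zeta\le-\beta t_k\quad\text{on }t_k\Delta.
\]
Let $G(\zeta,\zeta')=\log|(\zeta-\overline{\zeta'})/(\zeta-\zeta')|$ be the Green function of the half-plane, and let $G_0=\max_{\partial\Delta}G(\cdot,\zeta_0)$. Since $G$ is invariant under dilations, the maximum principle gives
\[
\log|F(\zeta)|\le-\frac{\beta t_k}{G_0}\,G(\zeta,t_k\zeta_0)
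\]
in the upper half-plane outside $t_k\Delta$.

For fixed $\tau>0$ we have $t\,G(i\tau,t\zeta_0)\to2\tau/|\zeta_0|^2$ as $t\to\infty$. So $\log|F(i\tau)|\le-c\tau$, where $c=2\beta/(G_0|\zeta_0|^2)$ does not depend on $x$. Thus $\sup_x|a(x+i\tau y)|\le e^{(h-c)\tau}$ for all $\tau>0$, contradicting (F2).
\end{IEEEproof}

\begin{lemma}\label{lem:cube}
Let $a$ be bounded, with
\[
0\in\spec a\subset\{\xi:\ |\xi|\le1,\ w\cdot\xi\ge0\}.
\]
Let $M,\varepsilon,\gamma,r_0>0$. For every sufficiently large $t$ there are $y\in\R^d$ with $|y-w|\le r_0$ and an axis-parallel cube $Q\subset\R^d$ of side $Mt$ such that
\[
|\{x\in Q:\ |a(x+ity)|<e^{-\varepsilon t}\}|\le\gamma|Q|.
\]
\end{lemma}

\begin{IEEEproof}
We may assume $\|a\|_\infty\le1$. The hypothesis on the spectrum gives
\begin{equation}\label{eq:h}
0\le h_a(y)\le2\pi|y-w|.
\end{equation}
The function $v_t(z)=t^{-1}\log|a(tz)|$ is subharmonic on $\C^d=\R^{2d}$. By (F1) and \eqref{eq:h}, $v_t(z)\le2\pi|\operatorname{Im}z-w|$.

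Let $r\le r_0$ be a small number with $M/r$ an integer. Divide $[0,M]^d$ into cubes $q_j$ of side $r$, with centers $x_j$. Choose $s>0$ so large that all $|x_j|\le rs$, and put $y_j=w+x_j/s$. Then
\[
(s+i)y_j=sw+x_j+iy_j,\qquad|y_j-w|\le r.
\]
There are finitely many indices $j$. So by Lemma~\ref{lem:ray} and \eqref{eq:h}, for all large $t$ there are points $z_j$ with $|z_j-(s+i)y_j|\le r$ and $v_t(z_j)\ge-r$.

The ball $B_j\subset\C^d$ with center $z_j$ and radius $(3+\sqrt d)r$ contains the cell
\[
E_j=\{sw+x+iy:\ x\in q_j,\ |y-w|\le r\}.
\]
The ratio $|B_j|/|E_j|$ depends only on $d$. On $B_j$ we have $v_t\le c_1r$, where $c_1=2\pi(5+\sqrt d)$. The sub-mean-value inequality gives
\[
\int_{E_j}(c_1r-v_t)\le\int_{B_j}(c_1r-v_t)\le(c_1+1)r|B_j|.
\]
Hence the nonnegative function $c_1r-v_t$ has average at most $c_2r$ over $\bigcup_jE_j$, where $c_2$ depends only on $d$.

By Fubini's theorem there is $y$ with $|y-w|\le r$ such that $c_1r-v_t(sw+x+iy)$ has average at most $c_2r$ over $x\in[0,M]^d$. The fraction of these $x$ with $v_t(sw+x+iy)<-\varepsilon$ is then at most $c_2r/\varepsilon$. Taking $r\le\gamma\varepsilon/c_2$ and $Q=t(sw+[0,M]^d)$ proves the lemma.
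\end{IEEEproof}

\subsection{A Window with Exponentially Small Tails}

\begin{lemma}\label{lem:window}
Let $\theta,\eta\in(0,1)$. For all large $R$ there is $\omega\in L^2(\R)$ with spectrum in $[-\theta,\theta]$ such that $\omega\ge1/2$ on $[-R/2,R/2]$ and
\begin{equation}\label{eq:window}
|\omega(s+i\tau)|\le\frac{CR\,e^{2\pi\theta|\tau|}}{1+|s|/R}\qquad(s,\tau\in\R).
\end{equation}
For $|s|\ge(\frac12+\eta)R$, the bound holds with an additional factor $e^{-\theta\eta R/2}$. The constant $C$ depends only on $\theta$ and $\eta$.
\end{lemma}

\begin{IEEEproof}
Let $n=\lceil\theta\eta R/4\rceil$, so that $n\le\theta\eta R/2$ for large $R$. Put
\[
k(z)=\alpha_n\left(\frac{\sin(\pi\theta z/n)}{\pi\theta z/n}\right)^{2n},
\]
with $\alpha_n$ chosen so that $\int_\R k=1$. The spectrum of $k$ lies in $[-\theta,\theta]$. For real $|s|\le1/(\pi\theta)$ the power is at least $(1-1/(6n^2))^{2n}\ge2/3$. Hence $\alpha_n\le3$, and
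\begin{equation}\label{eq:k}
|k(s+i\tau)|\le3e^{2\pi\theta|\tau|}\Big(\frac{\eta R}{2\pi|s|}\Big)^{2n}.
\end{equation}

Let $I=[-(1+\eta)R/2,(1+\eta)R/2]$ and $\omega=\mathbf 1_I*k$. Then $0\le\omega\le1$ on $\R$. By \eqref{eq:k}, the integral of $k$ over $|s|\ge\eta R/2$ tends to $0$ as $R\to\infty$. So $\omega\ge1/2$ on $[-R/2,R/2]$ for large $R$.

For $|s|\le(\frac12+\eta)R$, the bound \eqref{eq:window} follows from (F1). For larger $|s|$, the distance $\ell$ from $s$ to $I$ is at least $\eta R/2$ and at least $\eta|s|/(1+2\eta)$. Then \eqref{eq:k} gives
\[
|\omega(s+i\tau)|\le3|I|\,e^{2\pi\theta|\tau|}\,\pi^{-(2n-1)}\frac{\eta R}{2\pi\ell}.
\]
Since $\pi^{-2n}\le e^{-2n}\le e^{-\theta\eta R/2}$, the lemma follows.
\end{IEEEproof}

\subsection{The Dimension Count}

Suppose, for a contradiction, that $D^+(\Lambda)<|K|$.

\subsubsection{Parameters}
Choose a finite union of closed cubes $K_0\subset K$ with $|K_0|>D^+(\Lambda)$. Then choose $\theta\in(0,1/\sqrt d)$ and $\eta,\gamma\in(0,1)$ such that
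\begin{gather}
K_1:=K_0+[-2\theta,2\theta]^d\subset K,\nonumber\\
(1+2\eta)^dD^+(\Lambda)<(1-\gamma)|K_0|.\label{eq:slack}
\end{gather}
Take $\chi\in C_c^\infty(K-K)$ equal to $1$ near $K_1-K_1$. Take $\psi\in C_c^\infty((-\theta,\theta)^d)$ equal to $1$ near $0$. Define $a$ and $b$ by
\[
\hat a=\psi\chi\hat u,\qquad\hat b=(1-\psi)\chi\hat u.
\]
Both are convolutions of $u$ with Schwartz functions, so both are bounded. By \eqref{eq:onesided}, $a$ satisfies the hypothesis of Lemma~\ref{lem:cube}.

The spectrum of $b$ is a compact subset of $\{w\cdot\xi>0\}$. So by (F1) there are $\kappa>0$ and $r_0\in(0,1]$ such that
\begin{equation}\label{eq:b}
|b(x+ity)|\le\|b\|_\infty e^{-\kappa t}\qquad(t\ge0,\ |y-w|\le r_0).
\end{equation}
Set $\sigma=4\pi(1+\max_{\xi\in K_1}|\xi|)$, and define $M$ by
\begin{equation}\label{eq:M}
\theta\eta M/2=3\sigma+\kappa.
\end{equation}
All these quantities are now fixed. Let $t$ be large and $R=Mt$. We write $P(t)$ for any quantity bounded by a fixed polynomial in $t$.

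Apply Lemma~\ref{lem:cube} with $\varepsilon=\kappa/2$ and with $\gamma/2$ in place of $\gamma$. We obtain a vector $y$ with $|y-w|\le r_0$, a cube $Q$ of side $R$ with center $x^0$, and a set $Z\subset Q$ with $|Z|\le\gamma R^d/2$, such that
\begin{equation}\label{eq:a}
|a(x+ity)|\ge e^{-\kappa t/2}\qquad(x\in Q\setminus Z).
\end{equation}
Note that $|y|\le2$.

\subsubsection{The test function}
Let $\mathcal P$ be the span of the exponentials $e^{2\pi i\xi\cdot x}$ with $\xi\in K_0\cap R^{-1}\Z^d$. They are orthonormal for the inner product $R^{-d}\int_Q$, and their number is $N=(|K_0|+o(1))R^d$.

Let $Q^+$ be the cube with center $x^0$ and side $(1+2\eta)R$. By \eqref{eq:slack}, $\#(\Lambda\cap Q^+)\le(1-\gamma)N$ for large $t$, wherever $x^0$ lies. So the subspace
\[
\mathcal P_0=\{p\in\mathcal P:\ p(\lambda-ity)=0\text{ for all }\lambda\in\Lambda\cap Q^+\}
\]
has dimension at least $\gamma N$.

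An orthonormal basis $\{p_j\}$ of $\mathcal P_0$ extends to one of $\mathcal P$, so $\sum_j|p_j(x)|^2\le N$ for real $x$. Therefore
\[
\sum_jR^{-d}\int_Z|p_j|^2\le\gamma N/2.
\]
It follows that some basis element $p$ satisfies
\begin{equation}\label{eq:p}
\int_{Q\setminus Z}|p|^2\ge R^d/2.
\end{equation}
With $\omega$ from Lemma~\ref{lem:window}, define
\[
f(x)=p(x)\prod_{k=1}^d\omega(x_k-x_k^0),\qquad g(x)=a(x+ity)f(x).
\]
Both functions are in $L^2$ and have spectrum in $K_1$. By \eqref{eq:window}, $\|f\|\le P(t)$. By \eqref{eq:a} and \eqref{eq:p}, $\|g\|^2\ge4^{-d}e^{-\kappa t}R^d/2$. Hence, for large $t$,
\begin{equation}\label{eq:glower}
\|g\|\ge e^{-\kappa t/2}.
\end{equation}

\subsubsection{The atoms outside the cube}
We have $f(\lambda-ity)=0$ for $\lambda\in\Lambda\cap Q^+$. For $\lambda\notin Q^+$, some coordinate satisfies $|\lambda_k-x_k^0|\ge(\frac12+\eta)R$. Also $|p(\lambda-ity)|\le\sqrt N e^{\sigma t}$, and the factors $e^{2\pi\theta t|y_k|}$ in \eqref{eq:window} have product at most $e^{\sigma t}$. Lemma~\ref{lem:window} thus gives
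\[
|f(\lambda-ity)|\le P(t)\,e^{2\sigma t-\theta\eta R/2}\prod_{k=1}^d\Big(1+\frac{|\lambda_k-x_k^0|}{R}\Big)^{-1}.
\]
Since $\Lambda$ is separated, the squares of the last product have sum $O(R^d)$. By \eqref{eq:M},
\begin{equation}\label{eq:ftail}
\Big(\sum_{\lambda\in\Lambda}|f(\lambda-ity)|^2\Big)^{1/2}\le P(t)\,e^{-(\sigma+\kappa)t}.
\end{equation}
By (F3), with a constant independent of $t$,
\begin{equation}\label{eq:gsum}
\Big(\sum_{\lambda\in\Lambda}|g(\lambda+ity)|^2\Big)^{1/2}\le Ce^{\sigma t}\|g\|.
\end{equation}

\subsubsection{The contradiction}
Consider the entire function
\[
F(z)=f(z-ity)\,\overline{g(\bar z+ity)}.
\]
It is integrable on $\R^d$, and its spectrum lies in the symmetric set $K_1-K_1$, where $\chi=1$. Since $a+b$ has Fourier transform $\chi\hat u$, we get
\[
\sum_{\lambda\in\Lambda}c_\lambda F(\lambda)=\int_{\R^d}(a+b)F\,dx.
\]
The integrand is an integrable function with compact spectrum. Its integral is therefore unchanged by the shift $x\mapsto x+ity$. As $F(x+ity)=f(x)\overline{g(x)}$, we obtain
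\begin{align*}
&\sum_{\lambda\in\Lambda}c_\lambda f(\lambda-ity)\overline{g(\lambda+ity)}\\
&\qquad=\|g\|^2+\int_{\R^d}b(x+ity)f(x)\overline{g(x)}\,dx.
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:ftail} and \eqref{eq:gsum}, the left side has modulus at most $P(t)e^{-\kappa t}\|g\|$. By \eqref{eq:b}, so does the last integral. Hence $\|g\|\le P(t)e^{-\kappa t}$. For large $t$ this contradicts \eqref{eq:glower}, and Theorem~\ref{thm:exposed} is proved. \hfill$\blacksquare$

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:ball}}

After a modulation, the ball is centered at $0$. Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in the open unit ball, and let $r=r_d/\delta$. Then $u*\varphi(r\,\cdot)=0$. So for each $\lambda_0\in\Lambda$,
\[
|c_{\lambda_0}|\le\|c\|_\infty\sum_{\lambda\ne\lambda_0}|\varphi(r(\lambda_0-\lambda))|.
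\]
The set $r\Lambda$ is $r_d$-separated and $\varphi$ decays rapidly. Hence the sum is at most $1/2$ once $r_d$ is large enough, depending only on $d$. This forces $c=0$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:limit}}

Choose a smooth function $\hat\varphi\ge0$ that is positive exactly on $\Omega$. It has compact support, so $\varphi$ is a Schwartz function. Since \eqref{eq:riesz} fails, there are finitely supported measures $u_n=\sum_{\lambda\in\Lambda} c^n_\lambda\delta_\lambda$ with $\sum_\lambda|c_\lambda^n|^2=1$ and
\[
\varepsilon_n:=\|u_n*\varphi\|^2+1/n\to0.
\]
Let $\mu(x)=(1+|x|)^{-2d}$, and define
\begin{align*}
I_n(x)&=\sum_\lambda|c_\lambda^n|^2\mu(\lambda-x)\\
&\qquad+\frac1{\varepsilon_n}\int|u_n*\varphi(x')|^2\mu(x'-x)\,dx',\\
J_n(x)&=\sum_{|\lambda-x|\le1}|c_\lambda^n|^2.
\end{align*}
Then $\int I_n\le2\int\mu$, while $\int J_n$ is the volume of the unit ball. So there are points $x_n$ with $I_n(x_n)<CJ_n(x_n)$, where $C$ depends only on $d$.

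Translate $u_n$ by $-x_n$ and divide it by $J_n(x_n)^{1/2}$. The new measures, still called $u_n$, satisfy
\begin{gather*}
\sum_{|\lambda|\le1}|c_\lambda^n|^2=1,\qquad|c_\lambda^n|^2\le C(1+|\lambda|)^{2d},\\
\int|u_n*\varphi|^2\mu\le C\varepsilon_n.
\end{gather*}
Along a subsequence, the sets $\Lambda-x_n$ converge locally to a $\delta$-separated set $\Lambda'$, and the coefficients converge as well. The limit measure $u$ is nonzero and obeys the stated growth bound.

We have $u_n*\varphi\to u*\varphi$ pointwise, so $u*\varphi=0$ by Fatou's lemma. Hence $\hat u$ vanishes on $\Omega$. Finally, a cube of side $R$ contains no more points of $\Lambda'$ than some cube of side $R+1$ contains of $\Lambda$. Thus $D^+(\Lambda')\le D^+(\Lambda)$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:patch}}

Enumerate the finite sets $\Gamma_j\cap[-n,n]^d$, over all $j$ and $n\ge1$, as $P_1,P_2,\dots$. Translate them by integer vectors along the first axis so that they lie in successive slabs, with a gap of at least $k+\delta$ after the $k$th slab. Let $\Lambda$ be their union. It is $\delta$-separated, and it lies in $\Z^d$ if all the $\Gamma_j$ do.

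A cube of side $R$ meets $O(\sqrt R)$ slabs, and it meets them in disjoint boxes. By \eqref{eq:count}, it contains at most $\rho R^d+O(R^{d-1/2})$ points of $\Lambda$. So $D^+(\Lambda)\le\rho$. Equality holds because $\Lambda$ contains arbitrarily large cubes of each $\Gamma_j$.

Now let $\Lambda$ be interpolating for $\Omega$. Every finite subset of $\Gamma_j$ has a translate in $\Lambda$, and a translation multiplies the sum in \eqref{eq:riesz} by a unimodular function. So \eqref{eq:riesz} holds for $\Gamma_j$.

Suppose that the $\Gamma_j^*$-periodic set $E=\R^d\setminus(\Omega+\Gamma_j^*)$ has positive measure. The Fej\'er means of $\mathbf 1_E$ are trigonometric polynomials with frequencies in $\Gamma_j$, bounded by $1$. They converge to $\mathbf 1_E$ in $L^2$ of a period cell, and a subsequence converges almost everywhere. Along this subsequence, the left side of \eqref{eq:riesz} tends to $0$ by dominated convergence, while the right side has a positive limit. This is a contradiction. \hfill$\blacksquare$

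\end{document}
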